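\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gh}{\mathcal{G}_h}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\inf_{\alpha}\sup_{\beta}}

\title{A short proof of the error estimates for monotone schemes\\ for nonlocal Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the error estimates of Biswas, Chowdhury and Jakobsen for difference-quadrature approximations of degenerate nonlocal Isaacs equations of order $\sigma<2$. The scheme is written as a jump operator in space-time, and a single inf-convolution of the exact solution is shown to be an approximate supersolution of it. No continuous dependence result is needed, nor any regularity of the numerical solution, nor any regularity of the exact solution away from $t=0$. All orders $\sigma$ are treated at once. The estimate is also stronger: the rates previously known for constant jump coefficients hold for coefficients depending on $x$ and, under the usual CFL condition, on $t$.
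\end{abstract}

\section{Introduction}

This paper concerns the accuracy of monotone schemes for the nonlocal Isaacs problem
\begin{align}
&u_t+\inf_{\alpha\in\mathcal A}\sup_{\beta\in\mathcal B}
\big\{-f^{\alpha,\beta}+c^{\alpha,\beta}u-b^{\alpha,\beta}\cdot Du-\I^{\alpha,\beta}[u]\big\}=0
&&\text{in } Q_T=(0,T]\times\R^N,\label{eq}\\
&u(0,\cdot)=u_0 &&\text{in }\R^N,\label{ic}
\end{align}
where $f,c,b$ depend on $(t,x)$ and
\begin{equation}\label{I}
\I^{\alpha,\beta}[\phi](t,x)=\int_{\R^M\setminus\{0\}}
\Big(\phi\big(t,x+\eta^{\alpha,\beta}(t,x;z)\big)-\phi(t,x)-\eta^{\alpha,\beta}(t,x;z)\cdot D\phi(t,x)\Big)\,\nu(dz).
\end{equation}
Such problems describe the values of zero-sum games driven by jump processes. The operator $\I^{\alpha,\beta}$ has order at most $\sigma\in[0,2)$ and may degenerate. The equation is neither convex nor concave, and it is solved in the viscosity sense.

Biswas, Chowdhury and Jakobsen \cite{BCJ} proved the first error estimates in this setting. Their scheme discards the jumps with $|z|\le\delta$, interpolates the others on a grid, and upwinds the drift. Our purpose is to give a much shorter proof of their results, and the proof turns out to give more. For $\delta=\dx$, small step sizes and the usual CFL condition, the numerical solution $U$ satisfies
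\begin{equation}\label{rates}
|U-u|\le C_T\begin{cases}
\dt^{\frac12}+\dx^{\frac12}, & \sigma\in[0,1),\\
\dt^{\frac12}|\log\dt|+\dx^{\frac12}|\log\dx|^{\frac12}, & \sigma=1,\\
\dt^{\frac1{2\sigma}}+\dx^{\frac{2-\sigma}{2}}, & \sigma\in(1,2).
\end{cases}
\end{equation}
For $\sigma\ge1$ this is proved in \cite{BCJ} only when $\eta$ is independent of $(t,x)$. For general $\eta$ and $\sigma>1$, the bound there is $\dt^{\frac{2-\sigma}{2\sigma}}+\dx^{\frac{2-\sigma}{2\sigma}}$. Section~\ref{sec:main} has the precise statements.

Error estimates for first order equations, obtained by doubling the variables, go back to Crandall and Lions \cite{CL} and Souganidis \cite{So}. Convex second order equations are handled by Krylov's shaking of the coefficients \cite{Kr,BJ}, which has been carried over to convex nonlocal equations, see \cite{BJK,CJ}. For non-convex second order equations, Caffarelli and Souganidis \cite{CS} and Turanova \cite{Tu} obtained algebraic rates under uniform ellipticity. Cifani and Jakobsen \cite{CiJ} observed, for entropy solutions, that first order techniques reach all orders below two, and \cite{BCJ} developed this idea for \eqref{eq}.

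To our knowledge the proof in \cite{BCJ} is the only one available for these estimates. It first truncates $\nu$ by means of the continuous dependence theory of \cite{JK}. It then doubles the variables with three parameters, using global Lipschitz and H\"older bounds for $u$ and an initial layer bound for $U$. The cases $\sigma<1$, $\sigma=1$ and $\sigma>1$ are finished separately, the second by a further regularization. The argument below differs in three ways.
\begin{enumerate}
\item The whole scheme, time step included, is viewed as one jump operator in space-time. We pair its jumps with those of \eqref{eq} and compute two moments. This covers explicit and implicit schemes together. It also reveals that two first order terms, estimated separately in \cite{BCJ}, cancel. That is the source of the better rates.
\item We use one quadratic penalty with an exponential weight. The weight replaces the global regularity theory. The discarded jumps act only on the penalty, so no truncated equation appears.
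\item The penalty is shifted in time, which keeps the contact point away from the initial time. No initial layer bound for $U$ is then needed.
\end{enumerate}

Most of the ingredients are known. Weighted quadratic penalties, and the cancellation in item 1 between two exact equations, are standard in continuous dependence proofs \cite{JK}. Inf-convolutions are used for error estimates in \cite{CS,Tu}. Reading a monotone scheme as a Markov chain is the method of Kushner and Dupuis \cite{KD}, and Averboukh \cite{Av} uses it to obtain rates for games. Couplings of jump operators are used to prove comparison principles in \cite{GMS,DFKN}. The mollified barrier in Lemma~\ref{lem:layer} is taken from \cite{BCJ}. No result from these papers enters our proofs.

Section~\ref{sec:prelim} lists the assumptions and proves the one a priori estimate we need. Section~\ref{sec:main} describes the scheme and states the results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:ext} discusses how the constants depend on $T$, and extends the results to other schemes.

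\section{Preliminaries}\label{sec:prelim}

We write $X=(t,x)$, $Y=(s,y)$ and $|X-Y|=|t-s|+|x-y|$. The sup norm is $\|g\|_0$, and $\|g\|_1$ is $\|g\|_0$ plus the Lipschitz constant of $g$. From now on we omit the superscripts $\alpha,\beta$; all bounds are uniform in them. The assumptions are those of \cite{BCJ}, with a constant $K\ge1$.

\begin{itemize}
\item[(A.1)] $\mathcal A,\mathcal B$ are separable metric spaces, $f,c,b,\eta$ are continuous in all arguments, and $c\ge0$.
\item[(A.2)] $\|u_0\|_1+\|f\|_1+\|c\|_1+\|b\|_1\le K$.
\item[(A.3)] $|\eta(X;z)|\le\rho(z)$ and $|\eta(X;z)-\eta(Y;z)|\le\rho(z)|X-Y|$, where $\rho(z)\le K|z|$ for $|z|<1$ and $\rho(z)\ge1$ for $|z|\ge1$.
\item[(A.4)] $\nu$ is a nonnegative Radon measure on $\R^M\setminus\{0\}$ with $\int\rho^2\,d\nu\le K$.
\item[(A.5)] On $\{|z|<1\}$, $\nu$ has a density bounded by $K|z|^{-M-\sigma}$, where $\sigma\in[0,2)$.
\end{itemize}
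The letter $C$ stands for constants that depend only on $N,M,K,\sigma$. Put
\[
\Gamma(r)=\begin{cases}1,&\sigma<1,\\ 1+|\log r|,&\sigma=1,\\ r^{1-\sigma},&\sigma>1,\end{cases}
\qquad\qquad
\bar\omega(r)=\begin{cases}r,&\sigma<1,\\ r\big(1+\log^+\frac1r\big),&\sigma=1,\\ r^{1/\sigma},&\sigma>1.\end{cases}
\]
Integrating in polar coordinates, we get from (A.3)--(A.5) that for $0<r\le1$,
\begin{equation}\label{nu}
\int_{|z|\le r}\rho^2\,d\nu\le Cr^{2-\sigma},\qquad
\int_{|z|>r}(\rho+r)\,d\nu\le C\,\Gamma(r).
\end{equation}
Let $\I_r[\phi]$ be the part of \eqref{I} where $|z|\le r$, and let
\[
\I^r[v;p](Y)=\int_{|z|>r}\big(v(s,y+\eta(Y;z))-v(Y)-p\cdot\eta(Y;z)\big)\,\nu(dz).
\]

\begin{defi}
A function $v\in C_b(\bar Q_T)$ is a \emph{supersolution} of \eqref{eq} if, for all $r\in(0,1]$ and $\phi\in C^2$,
\begin{equation}\label{visc}
\phi_t+\IS\big\{-f+cv-b\cdot D\phi-\I_r[\phi]-\I^r[v;D\phi]\big\}\ge0
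\end{equation}
at every global minimum point of $v-\phi$ in $Q_T$. For a \emph{subsolution}, the reverse inequality holds at global maximum points. A \emph{solution} is both.
\end{defi}

At a minimum point the increments of $v$ dominate those of $\phi$. Hence \eqref{visc} becomes weaker as $r$ grows, and allowing $r=1$ does not change the usual definition. See \cite{JK,BI,BCJ} for the existence theory.

\begin{rem}\label{rem:sym}
Changing the signs of $u$, $f$ and $u_0$ exchanges sub- and supersolutions and turns $\inf\sup$ into $\sup\inf$. The same holds for the scheme below. We only use that $\inf\sup$ is monotone and commutes with adding constants, and $\sup\inf$ has these properties too. So it is always enough to prove one side of an estimate.
\end{rem}

\begin{lem}\label{lem:layer}
Assume (A.1)--(A.5) and let $u$ solve \eqref{eq}--\eqref{ic}. Then $\|u\|_0\le K(1+T)$, and
\[
|u(t,x)-u_0(x)|\le C\big(r+\Gamma(r)\,t\big)\qquad\text{for all } 0<r\le1 .
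\]
\end{lem}

\begin{proof}
For $g\in C_b^2(\R^N)$ let $B_g=\sup_{\alpha,\beta}\|f-cg+b\cdot Dg+\I[g]\|_0$. We claim that
\begin{equation}\label{barrier}
|u(t,x)-g(x)|\le\|u_0-g\|_0+B_g\,t .
\end{equation}
Let $B>B_g$, $\kappa>0$ and $\phi=g-\|u_0-g\|_0-Bt-\kappa\sqrt{1+|x|^2}$. Then $u-\phi$ attains its minimum. If the minimum is negative, it is attained at a point with $t>0$ and $u<g$. There $\I^r[u;D\phi]\ge\I^r[\phi;D\phi]$, so \eqref{visc} gives $B\le B_g+C\kappa$. This is false for small $\kappa$. Hence $u\ge\phi$, and we obtain \eqref{barrier} by letting $\kappa\to0$ and $B\to B_g$.

The choice $g=0$ gives the first bound. For the second, let $g$ be the mollification of $u_0$ at scale $r$. Then $\|u_0-g\|_0\le Kr$, $\|g\|_1\le K$ and $\|D^2g\|_0\le C/r$. The integrand of $\I[g]$ is at most $C\min\{\rho^2/r,\rho\}$ in absolute value. By \eqref{nu}, $B_g\le C(r^{1-\sigma}+\Gamma(r))\le C\Gamma(r)$.
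\end{proof}

\section{The main results: Error estimates for the scheme}\label{sec:main}

We recall the scheme of \cite{BCJ}. Let $0<\dx\le\delta\le1$, let $T/\dt$ be a positive integer, and set $x_j=j\dx$ and
\[
\Gh=\{(n\dt,x_j):\ 0\le n\le T/\dt,\ j\in\mathbb Z^N\}.
\]

\medskip\noindent\textbf{Step 1. The drift.}
The jumps with $|z|\le\delta$ are dropped, and the compensator of the others is moved to the drift:
\[
b_\delta(X)=\int_{|z|>\delta}\eta(X;z)\,\nu(dz),\qquad \tilde b=b-b_\delta .
\]
With $\tilde b_i^\pm=\max\{\pm\tilde b_i,0\}$, the upwind approximation of $\tilde b\cdot DW$ is
\[
\mathcal D_h[W](X)=\sum_{i=1}^N\sum_\pm\frac{\tilde b_i^\pm(X)}{\dx}\big(W(t,x\pm\dx\,e_i)-W(X)\big).
\]

\medskip\noindent\textbf{Step 2. The jumps.}
Let $\omega_j\ge0$ be the weights of linear or multilinear interpolation on $\dx\,\mathbb Z^N$. They satisfy
\begin{equation}\label{weights}
\sum_j\omega_j(\xi)=1,\qquad \sum_j\omega_j(\xi)\,x_j=\xi,\qquad
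\omega_j(\xi)=0\ \text{ if }\ |\xi-x_j|>\sqrt N\dx .
\end{equation}
The remaining integral is approximated by
\[
\mathcal J_h[W](X)=\int_{|z|>\delta}\sum_j\omega_j(\eta(X;z))\big(W(t,x+x_j)-W(X)\big)\,\nu(dz).
\]

\medskip\noindent\textbf{Step 3. The time step.}
Fix $\theta,\vartheta\in[0,1]$ and put $(\theta_0,\theta_1)=(\theta,1-\theta)$ and $(\vartheta_0,\vartheta_1)=(\vartheta,1-\vartheta)$. For $X\in\Gh$ with $t>0$, let $X_k=(t-k\dt,x)$ for $k=0,1$, and
\begin{align*}
S[W](X)={}&\frac{W(X)-W(X_1)}{\dt}\\
&+\IS\Big\{-f(X_1)+c(X)W(X_1)-\sum_{k=0,1}\big(\theta_k\mathcal D_h[W]+\vartheta_k\mathcal J_h[W]\big)(X_k)\Big\}.
\end{align*}
The scheme is
\begin{equation}\label{scheme}
S[U]=0\quad\text{on }\Gh\cap\{t>0\},\qquad U=u_0\quad\text{on }\Gh\cap\{t=0\}.
\end{equation}
Its CFL condition requires that, for all controls and all such $X$,
\begin{equation}\label{cfl}
m_0:=\frac1\dt-c(X)-\theta_1\sum_{i=1}^N\frac{|\tilde b_i(X_1)|}{\dx}
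-\vartheta_1\int_{|z|>\delta}\sum_{j\ne0}\omega_j(\eta(X_1;z))\,\nu(dz)\ \ge\ 0 .
\end{equation}

Set $\chi=0$ if $\eta$ does not depend on $t$, and $\chi=|\theta-\vartheta|$ otherwise. As in \cite{BCJ}, let $K(u_0)=\sup_{\alpha,\beta}\|\I[u_0]\|_0$. When we write $K(u_0)<\infty$, it is understood that $\I[u_0]$ is defined at every point.

\begin{thm}\label{thm:main}
Assume (A.1)--(A.5), $0<\dx\le\delta\le1$ and \eqref{cfl}. Let $u$ solve \eqref{eq}--\eqref{ic}, and let $U$ be a bounded solution of \eqref{scheme}.

\smallskip\noindent (a) On $\Gh$,
\[
|U-u|\le Ce^{CT}\Big(\bar\omega\big(\sqrt{T\dt}\,\big)+\sqrt{T\,\Gamma(\delta)\dx}+\sqrt T\,\delta^{1-\frac\sigma2}+\chi\,\Gamma(\delta)\dt\Big).
\]
\noindent (b) If $K(u_0)<\infty$, then $\bar\omega(\sqrt{T\dt})$ may be replaced by $(1+K(u_0))\sqrt{T\dt}$.
\end{thm}

The main theorem of \cite{BCJ}, Theorem 3.2 there, follows at once.

\begin{cor}\label{cor:BCJ}
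Under the assumptions of Theorem~\ref{thm:main}, for $T\le T_0$ and with $\bar T=\min\{T,1\}$,
\[
|U-u|\le C_0(1+T)\begin{cases}
\bar T^{\frac12}\big(\dt^{\frac12}+\dx^{\frac12}+\delta^{1-\frac\sigma2}\big), & \sigma\in[0,1),\\[2pt]
\bar T^{\frac12}\big(\dt^{\frac12}|\log\dt|+(\dt^{\frac12}+\dx^{\frac12})|\log\delta|+\delta^{\frac12}\big), & \sigma=1,\\[2pt]
(\bar T\dt)^{\frac1{2\sigma}}+\bar T^{\frac12}\big((\dt^{\frac12}+\dx^{\frac12})\delta^{1-\sigma}+\delta^{1-\frac\sigma2}\big), & \sigma\in(1,2),
\end{cases}
\]
where $C_0$ depends only on $N,M,K,\sigma$ and $T_0$.
\end{cor}

\begin{rem}
(a) The dependence of the constant on the time horizon is not displayed in \cite{BCJ}, where it enters through the a priori bounds on $u$. It cannot be removed. Section~\ref{sec:T} shows this, and also recovers linear growth in $T$ when those bounds are counted in the constant.

\smallskip\noindent (b) With $\chi=0$, Theorem~\ref{thm:main} also contains both parts of Theorems 3.3 and 3.4 of \cite{BCJ}, which treat $\eta$ independent of $t$ and of $(t,x)$. There $|\log\dt|$ is to be read as $1+|\log\dt|$, which matters only for $\dt$ near $1$.

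\smallskip\noindent (c) In practice \eqref{cfl} is secured by a condition of the form $(2-\theta-\vartheta)\Gamma(\delta)\dt\le C\dx$. Then $\chi\Gamma(\delta)\dt\le C\dx$, and the choice $\delta=\dx$ gives \eqref{rates} for every $\eta$. So the three different rates found in \cite{BCJ} for $\sigma>1$ can all be replaced by the best of them.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

Throughout this section the assumptions of Theorem~\ref{thm:main} hold, and $\Gamma=\Gamma(\delta)$.

\subsection{The scheme as a jump operator}

The next lemma pairs each space-time jump $\zeta=(\zeta_0,\zeta')$ of the scheme at $X$ with a jump $\xi$ of the equation at $Y$.

\begin{lem}\label{lem:jump}
Let $X\in\Gh$ with $t>0$, and let $Y\in\bar Q_T$. For each pair of controls there is a nonnegative measure $\pi$ on pairs $(\zeta,\xi)$, with $X+\zeta\in\Gh$ and $\xi\in\R^N$, such that for all bounded $W$,
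\begin{equation}\label{jumpform}
S[W](X)=\IS\Big\{-f(X_1)+c(X)W(X)-\int\big(W(X+\zeta)-W(X)\big)\,d\pi\Big\}.
\end{equation}
The mass of $\pi$ is bounded by a number $\Lambda$ independent of $X$, $Y$ and the controls. For continuous $g$ of at most linear growth with $g(0)=0$,
\begin{equation}\label{marg}
\int g(\xi)\,d\pi=\int_{|z|>\delta}g(\eta(Y;z))\,\nu(dz).
\end{equation}
Moreover,
\begin{gather}
\int\zeta_0\,d\pi=-1+c(X)\dt,\qquad \int\zeta_0^2\,d\pi\le\dt,\label{time}\\
\Big|\int\zeta'\,d\pi-b(Y)\Big|\le C\big(|X-Y|+\dt+\chi\Gamma\dt\big),\label{mean}\\
\int|\zeta'-\xi|^2\,d\pi\le C\big(|X-Y|^2+\dt^2+\Gamma\dx\big).\label{var}
\end{gather}
\end{lem}

\begin{proof}
Let $\pi$ consist of the following jumps, where $k\in\{0,1\}$, $1\le i\le N$, $j\in\mathbb Z^N$ and $|z|>\delta$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\zeta & \xi & \text{mass}\\ \hline
(-k\dt,\ \pm\dx\,e_i) & 0 & \theta_k\,\tilde b_i^\pm(X_k)/\dx\\
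(-k\dt\,\mathbf 1_{j\ne0},\ x_j) & \eta(Y;z) & \vartheta_k\,\omega_j(\eta(X_k;z))\,\nu(dz)\\
(-\dt,\ 0) & 0 & m_0
\end{array}
\]
By \eqref{cfl} this measure is nonnegative, and its mass is at most $\Lambda=1/\dt+C\Gamma/\dx$ by \eqref{nu}. To get \eqref{jumpform}, write each difference $W(X_1+(0,\zeta'))-W(X_1)$ in $S[W]$ as
\[
\big[W(X_1+(0,\zeta'))-W(X)\big]-\big[W(X_1)-W(X)\big].
\]
The total coefficient of the last bracket is then $-m_0$. Identity \eqref{marg} holds because $\sum_{k,j}\vartheta_k\omega_j=1$. The jumps with $\zeta_0=-\dt$ have total mass $1/\dt-c(X)$, and all others have $\zeta_0=0$. This gives \eqref{time}.

By \eqref{weights} and $\tilde b=b-b_\delta$,
\[
\int\zeta'\,d\pi=\sum_k\big(\theta_k\tilde b+\vartheta_kb_\delta\big)(X_k)
=\sum_k\theta_kb(X_k)+(\vartheta-\theta)\big(b_\delta(X_0)-b_\delta(X_1)\big).
\]
The last term is at most $C\chi\Gamma\dt$ in norm, by (A.3) and \eqref{nu}. This proves \eqref{mean}.

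In \eqref{var}, the first row of the table contributes at most $C\|\tilde b\|_0\dx\le C\Gamma\dx$, and the third row contributes nothing. In the second row,
$|\zeta'-\xi|\le\sqrt N\dx+\rho(z)(|X-Y|+\dt)$. We square and integrate, using (A.4) and
$\dx^2\,\nu(|z|>\delta)\le\dx\,\delta\,\nu(|z|>\delta)\le C\Gamma\dx$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $W$ be bounded on $\Gh$, with $U\le W$ at $t=0$, and let $\mu\ge0$. Suppose that $S[W]\ge-\mu$ at every grid point where $U>W$. Then $U\le W+\mu t$. In particular $\|U\|_0\le K(1+T)$.
\end{lem}

\begin{proof}
Let $V=U-W$, and suppose that $m=\sup(V-\mu't)>0$ for some $\mu'>\mu$. For $0<\kappa<m$, choose $X$ with $V(X)-\mu't>m-\kappa$. Then $t\ge\dt$, $V(X)>\mu't$, and $V(X+\zeta)-V(X)\le\mu'\zeta_0+\kappa$. By \eqref{time}, for all controls,
\[
c(X)V(X)-\int\big(V(X+\zeta)-V(X)\big)\,d\pi\ \ge\ \mu'\big(c(X)t+1-c(X)\dt\big)-\kappa\Lambda\ \ge\ \mu'-\kappa\Lambda .
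\]
Hence $\mu\ge S[U](X)-S[W](X)\ge\mu'-\kappa\Lambda$, which is false for small $\kappa$. For the last claim take $W=K$ and $\mu=K$, and recall Remark~\ref{rem:sym}.
\end{proof}

\subsection{The inf-convolution argument}

Define
\[
\tau=\sqrt{T\dt}\in[\dt,T],\qquad
\eps_h=\tau+\sqrt{T\big(\Gamma\dx+\delta^{2-\sigma}\big)}+\chi\Gamma\dt .
\]

\begin{prop}\label{prop:key}
Let $v$ be a supersolution of \eqref{eq} with $v(0,\cdot)=u_0$, and let $R=\max\{\|v\|_0,K(1+T)\}$. Suppose that $\eps\ge\eps_h$ and
\begin{equation}\label{hyp}
|v(s,y)-u_0(y)|\le\eps\,(1+s/\tau)\qquad\text{in }\bar Q_T .
\end{equation}
Then $U\le v+CRe^{CT}\eps$ on $\Gh$. If instead $v$ is a subsolution, then $U\ge v-CRe^{CT}\eps$.
\end{prop}

\begin{proof}
Let $\lambda>0$ be a constant to be fixed in Step 3. Put $A=4R(1+\lambda e^{\lambda T})$, $a(s)=Ae^{\lambda s}$ and $G=\eps/\tau\ge1$, and define
\begin{gather*}
d(X,Y)^2=\eps^2+|x-y|^2+G^2(t-s+\tau)^2,\qquad \Phi(X,Y)=\frac{a(s)}{\eps}\,d(X,Y)^2,\\
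w(X)=\min_{Y\in\bar Q_T}\big\{v(Y)+\Phi(X,Y)\big\}.
\end{gather*}
The minimum is attained because $\Phi\to\infty$ as $|y|\to\infty$. Taking $Y=X$ shows that
\begin{equation}\label{wv}
-R\le w\le v+2a(T)\eps .
\end{equation}
From $G\tau=\eps\le d$ and $\eps\ge\eps_h$ we read off that
\begin{gather}
|x-y|\le d,\qquad |t-s|\le G|t-s|\le2d,\qquad \dt\le G\dt\le d,\qquad \chi\Gamma\dt\le d,\qquad Ad\le\Phi,\label{d}\\
G^2\dt=\eps^2/T,\qquad \Gamma\dx+\delta^{2-\sigma}\le\eps^2/T .\label{small}
\end{gather}
We check that $W=w$ satisfies the hypotheses of Lemma~\ref{lem:comp}.

\medskip\noindent\textbf{Step 1: $U\le w$ at $t=0$.}
Let $t=0$. By \eqref{hyp} and \eqref{d}, for every $Y$,
\[
v(Y)\ge u_0(x)-K|x-y|-\eps-Gs\ge u_0(x)-(K+3)d\ge u_0(x)-\Phi(X,Y),
\]
since $A\ge4K\ge K+3$.

\medskip
Now fix $X\in\Gh$ with $U(X)>w(X)$, so that $t>0$. Let $Y$ be a minimizer in $w(X)$, and write $\Phi=\Phi(X,Y)$, $d=d(X,Y)$ and $a=a(s)$.

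\medskip\noindent\textbf{Step 2: $s>0$.}
Suppose that $s=0$, and consider $Y'=(\tau,y)$. By \eqref{hyp}, $v(Y')\le v(Y)+2\eps$. Because of the shift in $d$, we have $d(X,Y')^2\le d^2-\eps^2$, and hence $\Phi(X,Y')\le e^{\lambda\tau}\Phi-A\eps$. Furthermore $\Phi<U(X)-v(Y)\le2R$, and $e^{\lambda\tau}-1\le\lambda e^{\lambda T}\eps$. Therefore
\[
v(Y')+\Phi(X,Y')\le w(X)+\big(2+2R\lambda e^{\lambda T}-A\big)\eps<w(X),
\]
a contradiction.

\medskip\noindent\textbf{Step 3: $S[w](X)\ge-Ca\eps/T$.}
Let
\[
p=\frac{2a}{\eps}(x-y),\qquad q=\frac{2a}{\eps}G^2(t-s+\tau),\qquad\text{so that}\qquad
|p|\,d\le2\Phi,\quad |q|\,\dt\le2\Phi .
\]
By Step 2 we may use \eqref{visc} at $Y$, with $\phi=-\Phi(X,\cdot)$ and $r=\delta$. There $D\phi=p$ and $\phi_t=q-\lambda\Phi$, while \eqref{nu} and \eqref{small} give
\[
-\I_\delta[\phi]=\frac a\eps\int_{|z|\le\delta}|\eta(Y;z)|^2\,\nu(dz)\le \frac{Ca\eps}{T}.
\]
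Thus
\begin{equation}\label{A}
q+\IS\big\{-f(Y)+c(Y)v(Y)-b(Y)\cdot p-\I^\delta[v;p](Y)\big\}\ \ge\ \lambda\Phi-\frac{Ca\eps}{T}.
\end{equation}

We turn to the scheme. Use $(s,y+\xi)$ as a competitor in $w(X+\zeta)$ and expand the squares:
\[
w(X+\zeta)-w(X)\le\big[v(s,y+\xi)-v(Y)-p\cdot\xi\big]+p\cdot\zeta'+q\,\zeta_0
+\frac a\eps\big(|\zeta'-\xi|^2+G^2\zeta_0^2\big).
\]
Integrate this against the measure $\pi$ of Lemma~\ref{lem:jump}. By \eqref{marg}, the bracket gives exactly $\I^\delta[v;p](Y)$. By \eqref{time}--\eqref{var} and \eqref{d}--\eqref{small}, the other three terms give at most
\[
b(Y)\cdot p+C|p|d,\qquad -q+K|q|\dt,\qquad \frac{Ca}{\eps}\Big(d^2+\frac{\eps^2}{T}\Big),
\]
respectively. Hence
\begin{equation}\label{B}
\int\big(w(X+\zeta)-w(X)\big)\,d\pi\ \le\ \I^\delta[v;p](Y)+b(Y)\cdot p-q+C\Phi+\frac{Ca\eps}{T}.
\end{equation}
Since $c\ge0$, $w(X)\ge v(Y)$ and $Rd\le\Phi$, we also have
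\begin{equation}\label{C}
-f(X_1)+c(X)w(X)\ \ge\ -f(Y)+c(Y)v(Y)-C\Phi .
\end{equation}
Insert \eqref{B} and \eqref{C} into \eqref{jumpform}, and then use \eqref{A}. The result is
\begin{equation}\label{D}
S[w](X)\ \ge\ (\lambda-C_1)\Phi-\frac{Ca\eps}{T},
\end{equation}
where $C_1$ depends only on $N,M,K,\sigma$. We take $\lambda=C_1$.

\medskip\noindent\textbf{Conclusion.}
Lemma~\ref{lem:comp} with $\mu=Ca(T)\eps/T$, together with \eqref{wv}, gives $U\le v+Ca(T)\eps$. Finally $a(T)\le CRe^{CT}$. The statement on subsolutions follows by Remark~\ref{rem:sym}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a)}

By Lemma~\ref{lem:layer}, $v=u$ satisfies \eqref{hyp} with $\eps=\eps_h+C(r+\Gamma(r)\tau)$ for any $r\in(0,1]$, and $R=K(1+T)$. For $r=\min\{\tau,1\}^{1/\max\{\sigma,1\}}$,
\[
r+\Gamma(r)\tau\le2\big(\bar\omega(\tau)+\tau\big),\qquad \tau\le(1+T)\,\bar\omega(\tau).
\]
Proposition~\ref{prop:key} now gives the estimate. \qed

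\subsection{Proof of Theorem \ref{thm:main} (b)}

Let $B=C(1+K(u_0))$ with $C$ large, and let $v^\pm=u_0\pm Bt$. At a minimum point of $v^+-\phi$ we have $\phi_t\ge B$, $D\phi=Du_0$ and $\I_r[\phi]+\I^r[v^+;D\phi]\le\I[u_0]$. So $v^+$ is a supersolution, and likewise $v^-$ is a subsolution. Both satisfy \eqref{hyp} with $\eps=\eps_h+B\tau$.

We claim that $v^-\le u\le v^+$. This is a case of the comparison principle, but it also follows from what we have proved. Take explicit schemes ($\theta=\vartheta=0$) with $\delta=\dx\to0$, and with $\dt\to0$ fast enough for \eqref{cfl}. They have bounded solutions $\tilde U$, computed step by step. By Proposition~\ref{prop:key} and part (a),
\[
v^--o(1)\le\tilde U\le v^++o(1),\qquad |\tilde U-u|=o(1),
\]
uniformly on the grids. The claim follows by continuity. Hence $u$ also satisfies \eqref{hyp} with $\eps=\eps_h+B\tau$, and Proposition~\ref{prop:key} applies. \qed

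\subsection{Proof of Corollary \ref{cor:BCJ}}

In Theorem~\ref{thm:main} (a), use $T\le(1+T_0)\bar T$, $\sqrt\Gamma\le\Gamma$ and $\chi\dt\le\sqrt{T\dt}$. This settles the cases $\sigma\ne1$. If $\sigma=1$, then $\tau\ge\dt$ gives $\bar\omega(\tau)\le\tau(1+|\log\dt|)$, and $\Gamma=1+|\log\delta|$. The terms without logarithms are absorbed because $\dx^{\frac12}\le\delta^{\frac12}$ and, as $1\le|\log\delta|+\delta^{\frac12}$, also $\dt^{\frac12}\le\dt^{\frac12}|\log\delta|+T_0^{\frac12}\delta^{\frac12}$. \qed

\section{On the constants and on other monotone schemes}\label{sec:ext}

Nothing in this section is needed for the results above.

\subsection{Dependence on the time horizon}\label{sec:T}

Exponential growth in $T$ cannot be avoided under (A.1)--(A.5). Take $N=1$, $\nu=0$, $f=c=0$ and $b(x)=u_0(x)=\min\{x^+,1\}$. Then $u(t,x)=\min\{e^tx^+,1\}$. For an integer $m\ge3$, use the explicit scheme with $\dt=\dx=\delta=h=1/m$. Writing $U_j^n=U(nh,x_j)$, it reads
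\[
U_j^{n+1}=(1-b(x_j))\,U_j^n+b(x_j)\,U_{j+1}^n .
\]
By induction, $U_j^n\le\min\{e^{nh}x_j,1\}$ for $j\ge0$. It follows that $1-U_1^{n+1}\ge(1-h)(1-U_1^n)$. Choose $n$ with $\log m-1\le nh<\log m-1+h$, and let $T=(n+m)h$. Then $u(T,h)=1$ and $U_1^n\le e^{-1/2}$, so
\[
u(T,h)-U(T,h)\ge(1-h)^m\big(1-e^{-1/2}\big)\ge\tfrac1{11}.
\]
Since $h\le e^{1-T}$, the constant $C_0$ in Corollary~\ref{cor:BCJ} must grow exponentially with $T_0$.

The growth is linear if the a priori bounds on $u$ are counted in the constant, as in the proof in \cite{BCJ}. Suppose that $T\ge1$ and that, for some $L\ge K$,
\[
\|u\|_0\le L,\qquad |u(X)-u(Y)|\le L\big(|x-y|+\bar\omega(|t-s|)\big).
\]
Then, with $E=\sqrt{\Gamma\dx+\delta^{2-\sigma}}+\chi\Gamma\dt$,
\[
|U-u|\le CL^2(1+T)\big(\bar\omega(\sqrt{\dt})+E\big).
\]
For $\dt>1$ this follows from the bounds on $\|u\|_0$ and $\|U\|_0$. For $\dt\le1$, repeat the proof of Proposition~\ref{prop:key} with $\tau=\sqrt{\dt}$, $\eps=L\bar\omega(\tau)+E$, $\lambda=0$ and $A=4L$. Now \eqref{small} holds with $1$ in place of $T$, and Step 2 needs no bound on $\Phi$. Since $\bar\omega(r)\le\bar\omega(\tau)(1+r/\tau)$, we have \eqref{hyp} and $|u(X)-u(Y)|\le(L+3)d\le Ad$. At a minimizer, \eqref{wv} therefore gives $Ad^2/\eps\le3Ad$, that is, $d\le3\eps$. So \eqref{D} yields $S[w](X)\ge-CA\eps$, and Lemma~\ref{lem:comp} finishes the proof.

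\subsection{Diffusion corrected schemes}

The proof sees the scheme only through Lemma~\ref{lem:jump}, so it adapts easily. Suppose that we subtract, inside the braces in $S[W]$, a term
\[
\sum_{j\ne0}\ell_j(X)\big(W(t,x+x_j)-W(X)\big),\qquad
\ell_j\ge0,\quad \sum_j\ell_jx_j=0,\quad \sum_j\ell_j|x_j|^2\le C\delta^{2-\sigma}.
\]
This adds jumps $\zeta=(0,x_j)$, $\xi=0$ of mass $\ell_j$ to $\pi$. Apart from increasing $\Lambda$, the only effect is an extra $C\delta^{2-\sigma}$ in \eqref{var}, which \eqref{small} absorbs. We may also evaluate $f$, or the zero order term, at $X$ instead of $X_1$. The latter change deletes $c(X)$ from \eqref{cfl} and \eqref{time}, and the proofs go through as before. Hence Theorem~\ref{thm:main} holds for the diffusion corrected scheme of \cite[Section 5]{BCJ}, without the restriction made there that $\eta$ be independent of $(t,x)$.

\begin{thebibliography}{99}

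\bibitem{Av} Y.~Averboukh. Approximate solutions of continuous-time stochastic games. arXiv:1602.04785.

\bibitem{BI} G.~Barles and C.~Imbert. Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 567--585.

\bibitem{BJ} G.~Barles and E.~R. Jakobsen. Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations. \emph{Math. Comp.} 76 (2007), 1861--1893.

\bibitem{BCJ} I.~H. Biswas, I.~Chowdhury and E.~R. Jakobsen. On the rate of convergence for monotone numerical schemes for nonlocal Isaacs equations. \emph{SIAM J. Numer. Anal.} 57 (2019), 799--827. Statements and numbering are quoted from arXiv:1709.07743.

\bibitem{BJK} I.~H. Biswas, E.~R. Jakobsen and K.~H. Karlsen. Difference-quadrature schemes for nonlinear degenerate parabolic integro-PDE. \emph{SIAM J. Numer. Anal.} 48 (2010), 1110--1135.

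\bibitem{CS} L.~A. Caffarelli and P.~E. Souganidis. A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs. \emph{Comm. Pure Appl. Math.} 61 (2008), 1--17.

\bibitem{CJ} I.~Chowdhury and E.~R. Jakobsen. Precise error bounds for numerical approximations of fractional HJB equations. arXiv:2308.16434.

\bibitem{CiJ} S.~Cifani and E.~R. Jakobsen. On numerical methods and error estimates for degenerate fractional convection-diffusion equations. \emph{Numer. Math.} 127 (2014), 447--483.

\bibitem{CL} M.~G. Crandall and P.-L. Lions. Two approximations of solutions of Hamilton--Jacobi equations. \emph{Math. Comp.} 43 (1984), 1--19.

\bibitem{DFKN} S.~Della Corte, F.~Fuchs, R.~C. Kraaij and M.~Nendel. A comparison principle based on couplings of partial integro-differential operators. arXiv:2410.19566.

\bibitem{GMS} N.~Guillen, C.~Mou and A.~\'Swi\k{e}ch. Coupling L\'evy measures and comparison principles for viscosity solutions. arXiv:1805.06955.

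\bibitem{JK} E.~R. Jakobsen and K.~H. Karlsen. Continuous dependence estimates for viscosity solutions of integro-PDEs. \emph{J. Differential Equations} 212 (2005), 278--318.

\bibitem{Kr} N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{KD} H.~J. Kushner and P.~G. Dupuis. \emph{Numerical Methods for Stochastic Control Problems in Continuous Time.} Springer, New York, 1992.

\bibitem{So} P.~E. Souganidis. Approximation schemes for viscosity solutions of Hamilton--Jacobi equations. \emph{J. Differential Equations} 59 (1985), 1--43.

\bibitem{Tu} O.~Turanova. Error estimates for approximations of nonlinear uniformly parabolic equations. \emph{NoDEA Nonlinear Differential Equations Appl.} 22 (2015), 345--389.

\end{thebibliography}
\end{document}
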